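\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\HP}{\overline{HP_\ast}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}^\otimes}
\newcommand{\op}{\mathsf{op}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\NAM}{NAM}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
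\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\sVect}{sVect}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Artin motives and base-change]{Artin motives and base-change of noncommutative motivic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the exact sequence of Marcolli and Tabuada, which presents the noncommutative motivic Galois group of a field $k$ as an extension of $\Gal(\kb/k)$ by the noncommutative motivic Galois group of $\kb$. The proof rests on one observation: a bimodule defined over a finite extension $l/k$ is a correspondence over $k$ whose source has the Artin motive $l$ as an extra tensor factor. Hence a tensor automorphism which is trivial on Artin motives commutes with all correspondences over $\kb$. No adjoint of base-change, descent theorem, or limit of motivic categories is needed.
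\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noncommutative Artin motives}
Let $k$ be a field of characteristic zero and $F$ a field containing an algebraic closure $\kb$ of $k$. Recall from \cite{Galois} that, under the noncommutative standard conjectures $C_{NC}$ and $D_{NC}$, noncommutative numerical motives form a neutral Tannakian category $\NNum^\dagger(k)_F$; see \S\ref{sec:motives}. Its Tannakian group is written $\Gal(\NNum^\dagger(k)_F)$. In \cite{Artin}, Marcolli and Tabuada studied the subcategory $\NAM(k)_F$ of {\em noncommutative Artin motives}, the direct summands of the motives of finite \'etale $k$-algebras. Their central result, Theorem~\ref{thm:main} below, is the noncommutative counterpart of an exact sequence of Deligne and Milne \cite[Prop.~6.23]{DM}.

\subsection*{Motivating question}
The hard part of that result is exactness in the middle. A $\otimes$-automorphism of the fiber functor over $k$ which is trivial on Artin motives has to be extended to the motives over $\kb$. In \cite[\S\S7--8]{Artin}, and in the later general treatment of Kahn \cite{Kahn}, the extension is built one finite field extension at a time, by means of a right adjoint of base-change. When $\kb/k$ is infinite, base-change to $\kb$ has no such adjoint; see \cite[\S2]{Rigidity}.

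\smallbreak
Question: \textit{Can one go from $k$ to $\kb$ in a single step, using base-change alone?}

\subsection*{Statement of results}
We answer this question by giving such a proof of the following theorem.

\begin{theorem}[{Marcolli--Tabuada \cite[Thm.~1.9]{Artin}}]\label{thm:main}
Assume $C_{NC}$ and $D_{NC}$ over $k$ and over $\kb$. Then the sequence of affine group schemes over $F$
$$
1 \too \Gal(\NNum^\dagger(\kb)_F) \stackrel{I}{\too} \Gal(\NNum^\dagger(k)_F) \stackrel{P}{\too} \Gal(\kb/k) \too 1
$$
is exact: $P$ is faithfully flat and $I$ is an isomorphism onto $\Ker(P)$. Here $I$ comes from the functor $-\otimes_k\kb$, and $P$ is restriction to $\NAM(k)_F$.
\end{theorem}

We deduce it from an unconditional description of the category $\NChow(\kb)_F$ of noncommutative Chow motives. Write $(-)_\kb$ for $-\otimes_k\kb$. If $l\subset\kb$ is finite over $k$, multiplication $l\otimes_k\kb\to\kb$ makes $\kb$ a projective $l_\kb$-module. The class of this module is a morphism $e_l:\one\to l_\kb$ in $\NChow(\kb)_F$.

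\begin{theorem}\label{thm:factor}
\begin{itemize}
\item[(i)] Every object of $\NChow(\kb)_F$ is a direct summand of $A_\kb$ for some saturated dg $k$-algebra $A$.
\item[(ii)] Let $A$ and $B$ be saturated dg $k$-algebras. For every $f:A_\kb\to B_\kb$ in $\NChow(\kb)_F$ there are a finite extension $l\subset\kb$ of $k$ and a morphism $y:l\otimes A\to B$ in $\NChow(k)_F$ such that
\begin{equation}\label{eq:factor}
f=y_\kb\circ(e_l\otimes\id_{A_\kb})\,.
\end{equation}
\end{itemize}
\end{theorem}

In other words, one passes from $k$ to $\kb$ by adjoining the morphisms $e_l$ and splitting idempotents. The Galois group over $\kb$ is therefore the subgroup of the Galois group over $k$ which fixes the $e_l$, and these are vectors in the realizations of Artin motives.

Let us compare this with the earlier proofs. Marcolli and Tabuada construct restriction of scalars on noncommutative motives, and make it descend to numerical equivalence through the Euler form. They show that the resulting adjunction is monadic, define the extended automorphism on cokernel presentations, and check that it is tensorial. They then identify $\NNum^\dagger(\kb)_F$ with a colimit of categories. Tabuada's mixed analogue \cite{Hopf} also goes through the finite levels. The simplest earlier argument known to us is Kahn's \cite[\S\S2, 3, 5]{Kahn}, written for general motivic theories. It starts from a right adjoint $f_\ast$ of base-change $f^\ast$ along a finite Galois extension, an isomorphism $f^\ast f_\ast\simeq\bigoplus_\sigma\sigma^\ast$, and a projection formula. From these it builds a retraction on natural transformations, proves it monoidal, and determines which transformations extend. To use it here one would first have to supply that structure for noncommutative motives, and afterwards pass to the limit. In the proof below, all these steps are replaced by formula \eqref{eq:factor}, which is checked by computing one tensor product of bimodules.

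Several ideas are borrowed. Item (i) is the restriction-of-scalars argument of \cite{DM}, in the dg form given in \cite[\S7.2 and \S8]{Artin}; as there, it relies on To\"en's theorem \cite{Toen}. Item (ii) is a substitute, one morphism at a time, for Deligne and Milne's idea of viewing $\Hom(A_\kb,B_\kb)$ as an Artin motive. The computation which ends \S\ref{sec:main} is analogous to the commutation with the counit in \cite[\S8]{Artin} and \cite[\S3]{Kahn}. Our contribution is to read \eqref{eq:factor} directly off a bimodule, and to observe that it makes the descent machinery unnecessary.

No result of \cite{Artin} or \cite{Kahn} is used. In particular, we construct the base-change functor and identify the Galois group of $\NAM(k)_F$. Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, shows that the conjectures over $\kb$ follow from those over $k$.

\medbreak
\noindent\textit{Conventions:} The fields $k\subset\kb\subset F$ are fixed as above, and $\Gamma:=\Gal(\kb/k)$. The letter $K$ stands for $k$ or $\kb$, and $l$ for a subfield of $\kb$ finite over $k$. We regard $\Gamma$ as the limit of the constant $F$-group schemes attached to its finite Galois quotients. Thus $\Rep_F(\Gamma)$ consists of the finite dimensional representations with open kernel.

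\section{Differential graded algebras}\label{sec:dg}
Our reference is \cite{Keller}. The {\em perfect} modules over a dg algebra $C$ form the thick subcategory $\cD_c(C)$ of the derived category generated by $C$. Perfectness is preserved by extension of scalars. It is also preserved by restriction along a projection $C_1\times C_2\to C_1$, since $C_1$ is a direct summand of the free module. An $A$-$B$-bimodule is a right module over $A^\op\otimes B$. A dg algebra $A$ over a field is {\em saturated} if its total cohomology is finite dimensional and $A$ is perfect as an $A$-$A$-bimodule. Finite \'etale algebras are saturated. We need two known facts on fields of definition.

\begin{theorem}[{To\"en \cite[Th.~1]{Toen}}]\label{thm:Toen}
Every saturated dg $\kb$-algebra is quasi-isomorphic to $B_0\otimes_l\kb$ for some $l$ and some saturated dg $l$-algebra $B_0$.
\end{theorem}

\begin{lemma}[{see \cite[Lem.~2.10]{TV}}]\label{lem:module}
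Let $C$ be a dg $k$-algebra and $X\in\cD_c(C_\kb)$. For all large enough $l$ there is $Y\in\cD_c(C\otimes_kl)$ with $X\simeq Y\otimes_l\kb$.
\end{lemma}
\begin{proof}
The module $X$ is the image of a homotopy idempotent $p$ of a finitely generated semi-free module. The differential, the map $p$, and a homotopy between $p^2$ and $p$ are finite matrices over $C_\kb$. They are therefore defined over $C\otimes_kl$ for large $l$. Take for $Y$ the image of the resulting idempotent in $\cD_c(C\otimes_kl)$.
\end{proof}

\section{Noncommutative motives}\label{sec:motives}
This section recalls from \cite{Galois} the objects which appear in Theorem~\ref{thm:main}.

\subsection{Noncommutative Chow motives}\label{sub:Chow}
Every saturated dg category is Morita equivalent to a saturated dg algebra, so we work with algebras. The saturated dg $K$-algebras form a category with $\Hom(A,B):=K_0(A^\op\otimes_KB)_F$ and $[X']\circ[X]:=[X\otimes^{\mathbb L}_BX']$. Its pseudo-abelian envelope is $\NChow(K)_F$. This is a rigid symmetric monoidal category under $\otimes_K$, with unit $\one=K$.

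A product $A=\prod_i A_i$ of finitely many algebras is the direct sum of the motives $A_i$. The inclusions and projections are the classes of the bimodules $A_i$: indeed $A_i\otimes_AA_j$ is $A_i$ for $i=j$ and zero otherwise, and $\bigoplus_iA_i=A$.

\subsection{Periodic cyclic homology}\label{sub:HP}
By \cite[Thm.~7.2]{Galois}, the assignment $A\mapsto HP_\ast(A)\otimes_KF$ extends to an $F$-linear $\otimes$-functor $\HP:\NChow(K)_F\to\sVect(F)$ to finite dimensional super vector spaces. Its monoidal structure is given by the K\"unneth maps. Let $\widehat B$ be the dg category of cofibrant perfect $B$-modules. A cofibrant perfect $A$-$B$-bimodule $X$ acts through the dg functors $A\to\widehat B\leftarrow B$, where the first is defined by $X$ and the second is the Yoneda functor, which $HP_\ast$ inverts. We write $\omega:\NChow(K)_F\to\Vect(F)$ for the monoidal functor obtained from $\HP$ by forgetting the grading.

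\subsection{Noncommutative motivic Galois groups}\label{sub:Galois}
Let $\cN$ be the ideal of morphisms $f:M\to N$ with $\tr(z\circ f)=0$ for all $z:N\to M$. The pseudo-abelian envelope $\NNum(K)_F$ of $\NChow(K)_F/\cN$ is abelian semi-simple \cite[Thm.~4.6]{Galois}. Conjecture $C_{NC}$ says that the projector onto the even part of $\HP(A)$ comes from an endomorphism of $A$. Conjecture $D_{NC}$ says that $\cN=\Ker(\omega)$ on morphisms $\one\to A$, or equivalently, by rigidity, on all morphisms.

Assume both. Twisting the symmetry of $\NNum(K)_F$ by means of these projectors gives a neutral Tannakian category $\NNum^\dagger(K)_F$ with fiber functor $\omega$ \cite[Thms.~1.4 and 1.6]{Galois}. Put
$$G_K:=\Gal(\NNum^\dagger(K)_F):=\Aut(\omega)\,.$$
A point of $\Aut(\omega)$ over a commutative $F$-algebra $R$ is a natural family of $R$-linear automorphisms $g_M$ of $\omega(M)\otimes_FR$ which is {\em multiplicative}, meaning that $g_\one=\id$ and $g_{M\otimes N}=g_M\otimes g_N$. The symmetry plays no role in this definition. We omit $\otimes_FR$ from the notation. The following standard fact says that splitting idempotents does not change the group.

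\begin{lemma}\label{lem:dense}
Let $J:\cS\to\cT$ and $\omega:\cT\to\Vect(F)$ be monoidal functors. If $J$ is full and every object of $\cT$ is a retract of some $J(S)$, then $\Aut(\omega)\simeq\Aut(\omega J)$.
\end{lemma}
\begin{proof}
Let $g$ be a point of $\Aut(\omega J)$. For $N\in\cT$ choose $i:N\to J(S)$ with a retraction $r$. Since $g_S$ commutes with $\omega(ir)$, it restricts to an automorphism $g_N$ of $\omega(N)$, and this is the only possible extension. For $f:N\to N'$, commutation with $\omega(i'fr)$ gives $g_{N'}\omega(f)=\omega(f)g_N$. The case $f=\id$ shows independence of the choices. Choosing $i\otimes i'$ for $N\otimes N'$ gives multiplicativity.
\end{proof}

\section{Base-change}\label{sec:basechange}
The two lemmas of this section serve to define $I$ and $P$. Neither uses the conjectures.

\begin{lemma}\label{lem:base}
The rules $A\mapsto A_\kb$ and $[X]\mapsto[X_\kb]$ define an $F$-linear $\otimes$-functor $\NChow(k)_F\to\NChow(\kb)_F$, and there is a natural $\otimes$-isomorphism $\HP(M)\simeq\HP(M_\kb)$.
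\end{lemma}
\begin{proof}
The functor $-\otimes_k\kb$ is exact, preserves perfect modules and diagonal bimodules, and commutes with tensor products of algebras and of bimodules. This gives the first claim.

For a dg $k$-category $\cA$, the mixed complex of $\cA_\kb$ over $\kb$ is the scalar extension of the mixed complex of $\cA$. We obtain a map $HP_\ast(\cA)\to HP_\ast(\cA_\kb)$ which is natural in dg functors. It respects units and K\"unneth maps, the latter being given by the same shuffle formulas over both fields. For a cofibrant perfect $A$-$B$-bimodule $X$, scalar extension of $B$-modules gives a commutative diagram
$$
\xymatrix@R=1.5em{
HP_\ast(A)\ar[r]^-{X}\ar[d] & HP_\ast(\widehat{B})\ar[d] & HP_\ast(B)\ar[l]_-{\simeq}\ar[d]\\
HP_\ast(A_\kb)\ar[r]^-{X_\kb} & HP_\ast(\widehat{B_\kb}) & HP_\ast(B_\kb)\,.\ar[l]_-{\simeq}
}
$$
So we have a morphism of $\otimes$-functors $\HP(-)\to\HP((-)_\kb)$. Any morphism of $\otimes$-functors between rigid categories is invertible \cite[Prop.~1.13]{DM}.
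\end{proof}

From now on we identify $\omega(M_\kb)$ with $\omega(M)$. Let $\NAM(k)_F\subset\NChow(k)_F$ be the full subcategory of direct summands of finite \'etale $k$-algebras. The next lemma is the classical description of Artin motives, carried over to $K_0$.

\begin{lemma}\label{lem:Artin}
On $\NAM(k)_F$ the functor $\HP$ is purely even, and $\omega$ lifts to a $\otimes$-equivalence $\NAM(k)_F\simeq\Rep_F(\Gamma)$. An \'etale algebra $E$ goes to the permutation representation on $S_E:=\Hom_{k\text{-}\mathrm{alg}}(E,\kb)$.
\end{lemma}
\begin{proof}
Since $E_\kb=\prod_{S_E}\kb$, the motive $E_\kb$ is $\bigoplus_{S_E}\one$. Hence $\HP(E)$ is even with basis $S_E$, compatibly with $S_{E\otimes E'}=S_E\times S_{E'}$. The group $K_0(E\otimes_kE')$ is free on the factor fields $L$ of $E\otimes_kE'$, and these correspond to the $\Gamma$-orbits $O\subset S_E\times S_{E'}$. As $L_\kb=\prod_O\kb$, the matrix of $\omega([L])$ is the indicator function of $O$. These matrices form a basis of the $\Gamma$-equivariant maps, so the lifted functor is fully faithful. By Maschke's theorem, every object of $\Rep_F(\Gamma)$ is a direct summand of a permutation representation. So the functor is also essentially surjective.
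\end{proof}

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}
In both items we choose a model over some $l$ and regard it as an object over $k$.

\subsection*{Item (i)}
By Theorem~\ref{thm:Toen}, it is enough to treat $B_0\otimes_l\kb$, with $B_0$ saturated over $l$. Let $A$ be $B_0$ regarded as a dg $k$-algebra. Its cohomology is finite dimensional. Since $l/k$ is separable, $l\otimes_kl\to l$ is the projection onto a direct factor, and hence so is $A^\op\otimes_kA\to B_0^\op\otimes_lB_0$. The diagonal bimodule is perfect over the target, hence over the source. Thus $A$ is saturated. Since $\kb$ is a direct factor of $l\otimes_k\kb$, the algebra $B_0\otimes_l\kb$ is a direct factor of $B_0\otimes_l(l\otimes_k\kb)=A_\kb$. By \S\ref{sub:Chow}, its motive is a direct summand of $A_\kb$.

\subsection*{Item (ii)}
Write $f$ as an $F$-linear combination of classes of perfect bimodules. Choose $l$ large enough for Lemma~\ref{lem:module}, with $C=A^\op\otimes_kB$, to apply to all of them. By linearity we may assume that $f=[Y\otimes_l\kb]$, where $Y$ is perfect over
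$$A^\op\otimes_kB\otimes_kl=(l\otimes_kA)^\op\otimes_kB\,.$$
Then $y:=[Y]$ is a morphism $l\otimes A\to B$ in $\NChow(k)_F$. The composite $y_\kb\circ(e_l\otimes\id)$ is the class of the $A_\kb$-$B_\kb$-bimodule
$$\kb\otimes_{l\otimes_k\kb}(Y\otimes_k\kb)\simeq Y\otimes_l\kb\,.$$
The tensor product need not be derived, because $\kb$ is projective over $l\otimes_k\kb$. This proves \eqref{eq:factor}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Over both fields we have $\cN=\Ker(\omega)$. By Lemma~\ref{lem:base}, base-change therefore descends to numerical motives, where it preserves the even projectors. It thus gives a $\otimes$-functor $\NNum^\dagger(k)_F\to\NNum^\dagger(\kb)_F$ compatible with $\omega$. This defines $I:G_\kb\to G_k$.

By Lemma~\ref{lem:Artin}, $\omega$ is faithful on $\NAM(k)_F$, and the twist does not alter the symmetry there. So $\NAM(k)_F$ is a full $\otimes$-subcategory of $\NNum^\dagger(k)_F$ with Galois group $\Gamma$. This defines $P:G_k\to\Gamma$.

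\subsection*{Surjectivity of $P$}
A homomorphism of affine group schemes is faithfully flat if the induced functor on representations is fully faithful and its essential image is closed under subobjects \cite[Prop.~2.21(a)]{DM}. In the semi-simple category $\NNum^\dagger(k)_F$ every subobject is a direct summand, and the full subcategory $\NAM(k)_F$ is idempotent complete. Hence $P$ is faithfully flat.

\smallbreak
In the remaining steps we work with points over an arbitrary commutative $F$-algebra $R$.

\subsection*{Triviality of $P\circ I$}
For a finite \'etale $k$-algebra $E$, the motive $E_\kb$ is a sum of copies of $\one$. So $G_\kb(R)$ acts trivially on $\omega(E)$ and on its direct summands.

\subsection*{Injectivity of $I$}
Consider multiplicative families $g=(g_A)$ of automorphisms of the $\omega(A)$, indexed by the saturated dg $k$-algebras. We have
\begin{align}
G_k(R)&=\{\,g \mid g_B\,\omega(f)=\omega(f)\,g_A \text{ for all } f:A\to B\,\}\,,\label{eq:Gk}\\
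G_\kb(R)&=\{\,g \mid g_B\,\omega(f)=\omega(f)\,g_A \text{ for all } f:A_\kb\to B_\kb\,\}\,.\label{eq:Gkb}
\end{align}
Both follow from Lemma~\ref{lem:dense}, with $\cS$ the category whose objects are the saturated dg $k$-algebras and whose morphisms are the indicated $f$. The hypothesis on retracts holds by definition over $k$, and by Theorem~\ref{thm:factor}(i) over $\kb$. In these terms $I$ is the inclusion of \eqref{eq:Gkb} in \eqref{eq:Gk}.

\subsection*{Inclusion $\Ker(P)\subseteq\mathrm{Im}(I)$}
Let $g\in G_k(R)$ satisfy $P(g)=1$, so that $g_l=\id$ for every $l$. Given $f:A_\kb\to B_\kb$, choose $l$ and $y$ as in Theorem~\ref{thm:factor}(ii), and put $u:=\omega(e_l)(1)\in\omega(l)$. Formula \eqref{eq:factor} says that $\omega(f)(v)=\omega(y)(u\otimes v)$ for all $v\in\omega(A)$. Since $y$ is a morphism over $k$,
$$
g_B\,\omega(f)(v)=g_B\,\omega(y)(u\otimes v)=\omega(y)(g_lu\otimes g_Av)=\omega(y)(u\otimes g_Av)=\omega(f)(g_Av)\,.
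$$
So $g$ belongs to \eqref{eq:Gkb}. Thus $I$ identifies $G_\kb(R)$ with $\Ker(P)(R)$ for every $R$, and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
The last three steps use neither semi-simplicity nor the conjectures. If $G_K$ is replaced by the group $\Aut(\omega)$ of $\NChow(K)_F$, they show unconditionally that $1\to G_\kb\to G_k\to\Gamma$ is exact. We make no unconditional claim about the surjectivity of $P$.
\end{remark}

\appendix
\section{The standard conjectures under base-change}\label{app}
Theorem~\ref{thm:factor} also allows one to weaken the hypotheses of Theorem~\ref{thm:main}.

\begin{proposition}
Each of the conjectures $C_{NC}$ and $D_{NC}$ holds over $\kb$ if it holds over $k$.
\end{proposition}
\begin{proof}
Both conjectures pass to direct summands. By Theorem~\ref{thm:factor}(i), it is enough to check them for the motives $A_\kb$. For $C_{NC}$, take the base-change of an endomorphism of $A$ which induces the even projector.

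For $D_{NC}$, let $x:\one\to A_\kb$ belong to $\cN$. By Theorem~\ref{thm:factor}(ii), $x=y_\kb\circ e_l$ for some $y:l\to A$. Let $z:A\to l$ be any morphism over $k$. By Lemma~\ref{lem:Artin} the matrix of $\omega(zy)$ is $\Gamma$-equivariant. Its diagonal entries are all equal, since $\Gamma$ is transitive on $S_l$. The entry indexed by the inclusion $l\subset\kb$ is $p\circ z_\kb\circ x\in F$, where $p:l_\kb\to\one$ is the corresponding projection. It vanishes because $x\in\cN$. Hence $\tr(zy)=0$ for all $z$, that is, $y\in\cN$. Now $D_{NC}$ over $k$ gives $\omega(y)=0$, and so $\omega(x)=0$.
\end{proof}

\end{document}
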